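\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{Pleasant extensions by averaging over boxes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin proved that every probability-preserving $\bbZ^d$-system has an
extension in which the nonconventional averages along all linearly
independent tuples of directions have characteristic factors that are
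joins of isotropy factors. We give a short and elementary proof. The
required invariant functions are written down along orbits and made
stationary by averaging over boxes. The argument uses no sated
extensions, relatively independent joinings, co-induction or van der
Corput estimate, and no ergodic theorem.
\end{abstract}

\tableofcontents

\parskip 7pt

\section{Introduction}

Let $T:\bbZ^d\curvearrowright(X,\mu)$ be a probability-preserving
action on a standard Borel space. Each tuple of directions
$\bp_1,\ldots,\bp_k\in\bbZ^d$ gives rise to the nonconventional
averages
\[A_N(f_1,\ldots,f_k):=\frac{1}{N}\sum_{n=1}^N\prod_{i=1}^k
f_i\circ T^{n\bp_i},\qquad f_1,\ldots,f_k\in L^\infty(\mu).\]
Their study goes back to Furstenberg's proof of Szemer\'edi's
Theorem~\cite{Fur}, and Tao~\cite{Tao} showed that they always converge
in $L^2(\mu)$. Following Furstenberg and Weiss~\cite{FurWei}, one calls
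a tuple of factors $\xi_1,\ldots,\xi_k$ \textbf{characteristic} if
\[\big\|A_N(f_1,\ldots,f_k)-
A_N\big(\sfE(f_1\,|\,\xi_1),\ldots,\sfE(f_k\,|\,\xi_k)\big)\big\|_2\to0\]
for all bounded $f_1,\ldots,f_k$.

Austin discovered in~\cite{AusConv} that these factors can be given a
very simple form after the system has been enlarged. That construction
lifts only the transformations $T^{\bp_i}$. In~\cite{AusI} he went on
to lift the whole $\bbZ^d$-action, and to treat all independent tuples
at once. Write $\zeta_0^R$ for the \textbf{isotropy factor} of a
transformation $R$, which consists of the $R$-invariant sets.

\begin{thm}[Pleasant extensions; {\cite[Theorem 1.1]{AusI}}]\label{thm:main}
For every $\bbZ^d$-system $(X,\mu,T)$ there is a single extension
$\pi:(\tX,\tmu,\tT)\to(X,\mu,T)$ with the following property. Whenever
$\bp_1,\ldots,\bp_k\in\bbZ^d$ are linearly independent, the factors
\[\xi_i:=\zeta_0^{\tT^{\bp_i}}\vee\bigvee_{j\neq i}
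\zeta_0^{\tT^{\bp_i-\bp_j}},\qquad i=1,\ldots,k,\]
are characteristic for the averages
$\frac1N\sum_{n=1}^N\prod_{i=1}^kf_i\circ\tT^{n\bp_i}$, where
$f_1,\ldots,f_k\in L^\infty(\tmu)$.
\end{thm}

The purpose of this paper is to prove Theorem~\ref{thm:main} directly.
(The other theorems announced in the introduction to~\cite{AusI} belong
to its sequel~\cite{AusII}.) We obtain it from an inequality, which
also asks a little less of the directions.

\begin{thm}[Control by isotropy factors]\label{thm:ineq}
Every $\bbZ^d$-system has an extension $(\tX,\tmu,\tT)$ in which
\begin{equation}\label{eq:ineq}
\limsup_{N\to\infty}\|A_N(f_1,\ldots,f_k)\|_1\leq
\|\sfE(f_1\,|\,\xi_1)\|_1
\end{equation}
whenever $\bp_1$ lies outside the rational span of $\bp_2,\ldots,\bp_k$
and $f_1,\ldots,f_k:\tX\to[-1,1]$ are measurable. Here $\xi_1$ is
defined as in Theorem~\ref{thm:main}.
\end{thm}

The proof in~\cite{AusI} has three components. An energy increment and
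two inverse limits produce an extension that is `sated' for countably
many classes of systems. The Furstenberg self-joining, which rests on a
previously known case of Tao's theorem, is then combined with the van
der Corput estimate to exploit satedness. Finally, that self-joining
only extends the action of $\bbZ\bp_1+\cdots+\bbZ\bp_k$, so a
relative co-induction is needed to recover an action of $\bbZ^d$.

Alternatives to each component are known. De la Rue~\cite{Rue}
constructs a sated extension for one class by means of relatively
independent joinings. For one tuple and one index $i$, Host's magic
extensions~\cite{Host} can replace the first two components, at the
price of developing cube measures and their seminorms;
see~\cite{Kuca} for a recent survey. The co-induction is streamlined
in~\cite[Theorem 2.1]{AusAmen}. Along any of these routes one still
needs the van der Corput estimate, a theory of self-joinings, a
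separate passage from the sublattice to $\bbZ^d$, and an iteration to
cover all tuples.

We keep only the iteration. Everything else is replaced by
Proposition~\ref{prop:adjoin}, which adjoins to a system $k$ invariant
functions whose product has correlation with $f_1$ exactly equal to the
left-hand side of~\eqref{eq:ineq}. These functions are given by a
formula on the whole of each $\bbZ^d$-orbit, so no sublattice appears.
They remain available in every further extension, so each tuple of
functions needs attention only once, and no maximality property such as
satedness is required.

Several of the underlying ideas are borrowed. The change of variables
in Proposition~\ref{prop:adjoin} adapts the one by which
Tao~\cite{Tao} makes each function independent of one coordinate. That
device comes from the hypergraph approach to Szemer\'edi's Theorem (see
Solymosi~\cite{Sol}), and Towsner~\cite{Tow} gave Tao's argument an
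infinitary form. Testing an average against a function built from that
average is a feature of the proofs of Tao and Walsh~\cite{Wal}. Taking
weak limits of averages over boxes is Furstenberg's correspondence
principle~\cite{Fur}, which Leng~\cite{Leng} has also used to build
structured extensions. The scheme of extending repeatedly and then
approximating in the limit is that of~\cite{AusConv}. Our contribution
is to see that these suffice for Theorem~\ref{thm:main} once the time
$n$ is read off from the position in the orbit.

\section{Background definitions}\label{sec:background}

A \textbf{system} is a Borel, probability-preserving action of $\bbZ^d$
on a standard Borel probability space. An \textbf{extension} of
$(X,\mu,T)$ is a system $(\tX,\tmu,\tT)$ together with a Borel map
$\pi:\tX\to X$ that sends $\tmu$ to $\mu$ and intertwines the actions.
We identify factors with invariant $\sigma$-algebras modulo null sets.

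Let $K:=[-1,1]^{\bbZ^d}$, a compact metrizable space whose points we
call \textbf{arrays}. The shift action is $(S^\bu z)(\bv):=z(\bv+\bu)$,
and we also write $S$ for the diagonal action on $K^m$ or $K^\bbN$.

Every system can be realized on $K$. Indeed, if $\phi:X\to[-1,1]$ is a
Borel injection, then $x\mapsto(\phi(T^\bv x))_{\bv\in\bbZ^d}$ is a
Borel injection $X\to K$ that intertwines $T$ and $S$. A Borel
injection between standard Borel spaces is a Borel isomorphism onto a
Borel set~\cite[Corollary 15.2]{Kec}. Hence, up to an invariant null
set, we may assume that $(X,T)=(K,S)$.

Beyond this we use only the weak$^*$ sequential compactness of the
probability measures on a compact metric space, Kolmogorov's extension
theorem, the Stone--Weierstrass theorem and the density of continuous
functions in $L^1$.

Call $(\bp_1,\ldots,\bp_k)$ \textbf{admissible} if $\bp_1$ lies outside
the rational span of $\bp_2,\ldots,\bp_k$. For such a tuple put
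\[\bq_1:=\bp_1\qquad\hbox{and}\qquad
\bq_j:=\bp_1-\bp_j\quad(2\leq j\leq k).\]
Thus $\xi_1$ is the join of the isotropy factors in the directions
$\bq_1,\ldots,\bq_k$.

\section{Adjoining invariant functions}

\begin{prop}[One extension for one average]\label{prop:adjoin}
Let $T$ be an action of $\bbZ^d$ by homeomorphisms of a compact metric
space $Y$, preserving a Borel probability measure $\nu$. Let
$(\bp_1,\ldots,\bp_k)$ be admissible, and let
$f_1,\ldots,f_k:Y\to[-1,1]$ be continuous. Then there is a
$(T\times S)$-invariant probability measure $\lambda$ on $Y\times K^k$
such that
\begin{itemize}
\item[(i)] the marginal of $\lambda$ on $Y$ is $\nu$;
\item[(ii)] $S^{\bq_j}z_j=z_j$ for all $j\leq k$ and $\lambda$-almost
every $(y,z_1,\ldots,z_k)$;
\item[(iii)] $\displaystyle\int f_1(y)\prod_{j=1}^kz_j(\bo)\,\dd\lambda
=\limsup_{N\to\infty}\|A_N(f_1,\ldots,f_k)\|_{L^1(\nu)}$.
\end{itemize}
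\end{prop}

\textbf{Proof}\quad Abbreviate $A_N:=A_N(f_1,\ldots,f_k)$.

\textbf{Step 1}\quad By admissibility, some surjective homomorphism
$\bbZ^d\to\bbZ$ vanishes at $\bp_2,\ldots,\bp_k$ and takes a value
$M\geq1$ at $\bp_1$. Choose a basis of $\bbZ^d$ in which this
homomorphism is the first coordinate $\bv\mapsto v_1$. Then every
$\bq_j$ has first coordinate $M$. In this basis, set
\[t(\bv):=\lceil v_1/M\rceil\qquad\hbox{and}\qquad
B_N:=\{1,\ldots,MN\}^d.\]
Then $t(\bv+\bq_j)=t(\bv)+1$ for all $\bv$ and $j$, and $t$ takes each
of the values $1,\ldots,N$ on exactly $|B_N|/N$ points of $B_N$.

\textbf{Step 2}\quad Let $h_{N,1}:=\mathrm{sgn}\,A_N$, and let
$h_{N,j}:=f_j$ for $j\geq2$. Expanding $\int h_{N,1}A_N\,\dd\nu$ and
composing the $n$th integrand with $T^{-n\bp_1}$ gives
\begin{equation}\label{eq:dual}
\|A_N\|_1=\frac1N\sum_{n=1}^N\int f_1\cdot
\prod_{j=1}^kh_{N,j}\circ T^{-n\bq_j}\,\dd\nu.
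\end{equation}
For $y\in Y$ and $j\leq k$, define an array $z^y_{N,j}\in K$, Borel in
$y$, by
\[z^y_{N,j}(\bv):=h_{N,j}\big(T^{\bv-t(\bv)\bq_j}y\big).\]
The exponent $\bv-t(\bv)\bq_j$ does not change when $\bq_j$ is added to
$\bv$. So this array, and each of its shifts, is fixed by $S^{\bq_j}$.

\textbf{Step 3}\quad Choose $y$ with law $\nu$, independently choose
$\bv$ uniformly from $B_N$, and let $\lambda_N$ be the law of
\[\big(T^\bv y,\ S^\bv z^y_{N,1},\ \ldots,\ S^\bv z^y_{N,k}\big).\]
This measure satisfies (i) because $T$ preserves $\nu$, and it
satisfies (ii) by Step~2. Moreover,
\begin{align*}
\int f_1(y)\prod_{j=1}^kz_j(\bo)\,\dd\lambda_N
&=\frac1{|B_N|}\sum_{\bv\in B_N}\int f_1(T^\bv y)
\prod_{j=1}^kh_{N,j}\big(T^{\bv-t(\bv)\bq_j}y\big)\,\nu(\dd y)\\
&=\frac1{|B_N|}\sum_{\bv\in B_N}\int f_1\cdot
\prod_{j=1}^kh_{N,j}\circ T^{-t(\bv)\bq_j}\,\dd\nu\ =\ \|A_N\|_1,
\end{align*}
where the last equality follows from Step~1 and~\eqref{eq:dual}.

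Pass to a subsequence along which $\|A_N\|_1$ tends to its limit
superior and $\lambda_N$ converges weak$^*$ to some $\lambda$.
Property (i) passes to the limit. So does (ii), since it says that a
fixed closed set has full measure. The integrand in (iii) is continuous
and does not depend on $N$, so (iii) holds too. Lastly, for
$\bu\in\bbZ^d$ and continuous $F$ we have
\[\Big|\int F\circ(T\times S)^\bu\,\dd\lambda_N-\int F\,\dd\lambda_N\Big|
\leq\|F\|_\infty\frac{|(B_N+\bu)\,\triangle\,B_N|}{|B_N|}\to0,\]
so $\lambda$ is invariant. \qed

\textbf{Example}\quad The directions $\bp_1=(1,1)$ and $\bp_2=(1,-1)$
generate a subgroup of index two in $\bbZ^2$. Here $\bq_1=(1,1)$ and
$\bq_2=(0,2)$, and in the original coordinates
$t(a,b)=\lceil(a+b)/2\rceil$. The rounding in this formula does the job
for which co-induction is used in~\cite{AusI}. \fin

\section{Application to characteristic factors}

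\textbf{Proof of Theorem~\ref{thm:ineq}}\quad As in
Section~\ref{sec:background}, assume that $(X,T)=(K,S)$. We take
$\tX:=K^\bbN$ and $\tT:=S$, and let $\pi$ be the projection to the
first copy of $K$. It remains to choose $\tmu$.

Let $\calD$ be the countable set of functions on $\tX$ obtained by
truncating to $[-1,1]$ the polynomials in the coordinates that have
rational coefficients. Each is continuous and depends on only finitely
many copies of $K$. By the Stone--Weierstrass theorem, $\calD$ is
$L^1$-dense in the measurable functions $\tX\to[-1,1]$ for every Borel
probability measure on $\tX$. List in one sequence all tuples
\[(k;\ \bp_1,\ldots,\bp_k;\ f_1,\ldots,f_k)\]
with $(\bp_1,\ldots,\bp_k)$ admissible and $f_1,\ldots,f_k\in\calD$.

We construct integers $m_0<m_1<\cdots$ and consistent $S$-invariant
probability measures $\mu_s$ on $K^{m_s}$, starting with $m_0:=1$ and
$\mu_0:=\mu$. At stage $s\geq1$, choose $m\geq m_{s-1}$ so large that
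the functions in the $s$th tuple depend only on the first $m$ copies of
$K$. Extend $\mu_{s-1}$ to an invariant measure $\nu$ on $K^m$ by
placing the zero array in any new copies. Now apply
Proposition~\ref{prop:adjoin} to $(K^m,\nu,S)$ and the $s$th tuple, and
set $m_s:=m+k$ and $\mu_s:=\lambda$. By Kolmogorov's theorem the
$\mu_s$ are the marginals of a measure $\tmu$ on $\tX$. It is
invariant, and $\pi$ sends it to $\mu$.

Consider any tuple in the list, and let $z_1,\ldots,z_k$ be the arrays
that the proposition adjoined for it. By (ii), the function $z_j(\bo)$
on $\tX$ is $\tT^{\bq_j}$-invariant $\tmu$-almost surely. Hence
$G:=\prod_jz_j(\bo)$ is $\xi_1$-measurable, and $|G|\leq1$. Now (iii)
gives
\[\limsup_{N\to\infty}\|A_N(f_1,\ldots,f_k)\|_1=\int f_1G\,\dd\tmu
=\int\sfE(f_1\,|\,\xi_1)\,G\,\dd\tmu\leq\|\sfE(f_1\,|\,\xi_1)\|_1.\]
This is~\eqref{eq:ineq} for functions in $\calD$. Among
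$[-1,1]$-valued functions, replacing $f_j$ by $f_j'$ changes each side
of~\eqref{eq:ineq} by at most $\|f_j-f_j'\|_1$. So the general case
follows by density. \qed

\textbf{Proof of Theorem~\ref{thm:main}}\quad Take the extension given
by Theorem~\ref{thm:ineq}, and let $\bp_1,\ldots,\bp_k$ be linearly
independent. By multilinearity we may assume that the $f_i$ are real
and bounded by $1/2$. Writing $f_i':=\sfE(f_i\,|\,\xi_i)$, we have
\[A_N(f_1,\ldots,f_k)-A_N(f_1',\ldots,f_k')
=\sum_{i=1}^kA_N(f_1',\ldots,f_{i-1}',f_i-f_i',f_{i+1},\ldots,f_k).\]
The directions are admissible with any $\bp_i$ placed first, and
$\sfE(f_i-f_i'\,|\,\xi_i)=0$. Therefore the $i$th summand tends to zero
in $L^1(\tmu)$ by~\eqref{eq:ineq}. It is bounded by $1$, so it also
tends to zero in $L^2(\tmu)$. \qed

\textbf{Remark}\quad No convergence theorem has been used, so Tao's
theorem follows from Theorem~\ref{thm:main} by the induction
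of~\cite{AusConv}. Regard $k$ commuting invertible transformations as a
$\bbZ^k$-action, with the $\bp_i$ the standard basis, and pass to the
extension. There we may take $f_1$ to be $\xi_1$-measurable. By
approximation and linearity we may then assume that
$f_1=g_1\cdots g_k$, with $g_j$ bounded and $\tT^{\bq_j}$-invariant. In
that case
\[A_N(f_1,\ldots,f_k)=g_1\cdot\frac1N\sum_{n=1}^N\prod_{j=2}^k
(g_jf_j)\circ\tT^{n\bp_j},\]
which involves only $k-1$ transformations. When $k=1$ the right-hand
side is just $g_1$, so the mean ergodic theorem is recovered as well.
\fin

\section{Next steps}

Admissibility entered only through the function $t$, and it cannot
simply be omitted. Let $T$ be an irrational rotation of the circle,
let $\chi$ be a nontrivial character, and take the directions
$1,2\in\bbZ$. Then $A_N(\chi^2,\bar\chi)=\chi$ for all $N$, whereas in
every extension $\chi^2$ is orthogonal to the invariant functions,
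which generate $\xi_1$.

Dependent directions therefore call for further factors. For triples in
general position in $\bbZ^2$, Austin~\cite{AusII} shows that two-step
nilsystems supply them. His proof makes repeated use of satedness,
which we have not claimed for the extension built here. It would be
interesting to know whether those factors, too, can be adjoined by an
explicit formula along orbits.

\parskip 0pt

\end{document}
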